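\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Minimal non-scattering solutions at the endpoints]
{Minimal non-scattering solutions of the focusing nonlinear Schr\"odinger equation at the two ends of the mass-subcritical short range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masaki showed that the focusing mass-subcritical NLS equation with a short-range power has a non-scattering solution of least weighted size. We extend this theorem to the long-range endpoint $p=1+\frac2N$ for $N\le3$, and we evaluate the least size. For $N=1$ and $p=3$ it equals $\sqrt\pi/2$, and the only minimizer up to symmetries is $2^{-1/2}(1+x^2)^{-1}$. The short-range thresholds and minimizers converge to these as $p\downarrow3$. In every dimension we also find the threshold to first order as $p\uparrow1+\frac4N$.
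\end{abstract}
\maketitle

\section{Introduction}
This article concerns the Cauchy problem
\begin{equation}\tag{NLS}\label{NLS}
i\partial_tu+\Delta u=-|u|^{p-1}u,\qquad u(0)=u_0\in\F H^m(\R^N),
\end{equation}
where $1+\frac2N\le p<1+\frac4N$ and $\norm f_{\F H^m}^2=\norm f_2^2+\norm{|x|^mf}_2^2$. We put
\[
\alpha=p-1,\qquad s=\frac2\alpha-\frac N2,\qquad b=2-\frac{N\alpha}2=\alpha s .
\]
For $m>s$ we measure the data by the scale-invariant quantity
\[
\ell(f)=\norm f_2^{1-s/m}\,\norm{|x|^mf}_2^{s/m}.
\]
All solutions are global \cite{Ts}. Some do not disperse, for example $e^{it}Q_p$, where $Q_p$ is the positive radial solution of $-\Delta Q_p+Q_p=Q_p^p$.

For $m=1$ and $p$ above the Strauss exponent, Masaki \cite{M1} proved that $\ell$ attains its infimum $\ell_c$ on the set of non-scattering data, and that $\ell_c<\ell(Q_p)$. This contrasts with the mass-critical case, in which the ground state is minimal \cite{Do}. He then reached the range $\max(1+\frac2N,1+\frac4{N+2})<p<1+\frac4N$ and treated other scale-invariant norms \cite{M2,M3}. For scattering criteria in that range see \cite{KMMV,BFGV}. The minimizers in these works come from compactness. Neither they nor $\ell_c$ are identified, and finding explicit values is put forward as a main goal in \cite{M3}.

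At $p=1+\frac2N$ no nonzero solution is asymptotically free \cite{Ba}. For $N\le3$, small solutions scatter after a logarithmic correction of the phase \cite{Oz,HN}. We show that Masaki's theorem holds at this endpoint. We then evaluate $\ell_c$ at the lower end of the range for $N=1$, and near the upper end for all $N$.

The obstacle at the endpoint is that the potential $|u|^{p-1}$ is of size $1/t$. The scale-invariant space-time norms diverge, so the perturbation theory of \cite{M1,M2} is not available. The method of \cite{HN} loses a factor $t^{CA^\alpha}$, where $A=\sup t^{N/2}\norm{u(t)}_\infty$, and therefore needs $A$ to be small. We replace this loss by a small power of $t$ for every $A$, uniformly as $p\downarrow1+\frac2N$.

\subsection*{Main results}
\begin{definition}
If $p>1+\frac2N$, then $S_+$ is the set of $u_0\in\F H^m$ for which $e^{-it\Delta}u(t)$ converges in $\F H^m$ as $t\to\infty$. If $p=1+\frac2N$, then $S_+$ is the set of $u_0\in\F H^m$ for which there is $W\in L^\infty$ with
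\begin{equation}\label{mod}
\lim_{t\to\infty}\ \Bigl\| t^{N/2}e^{-it|y|^2/4}u(t,ty)-W(y)e^{i|W(y)|^{\alpha}\log t}\Bigr\|_{L^\infty_y}=0 .
\end{equation}
In both cases $S_-=\{\overline{u_0}:u_0\in S_+\}$ is the corresponding set for negative time, $S=S_+\cap S_-$, and
\[
\ell_c(p)=\inf_{\F H^m\setminus S}\ell=\inf_{\F H^m\setminus S_+}\ell .
\]
\end{definition}

\begin{theorem}\label{T1}
Let $N\le3$, $p=1+\frac2N$ and $\frac N2<m<\min(1+\frac N2,1+\frac2N)$. Then $S_+$ is open, $0<\ell_c<\ell(Q_p)$, and there is $u_{0,c}\in\F H^m\setminus S_+$ with $\ell(u_{0,c})=\ell_c$.
\end{theorem}

For $N=1$ one may take $m=1$, which gives the space and the size function of \cite{M1}. In this case we solve the minimization problem completely. Let
\[
\varphi(x)=\frac1{\sqrt2\,(1+x^2)} .
\]

\begin{theorem}\label{T2}
Let $N=m=1$ and $p=3$. Then $\ell_c=\sqrt\pi/2$. The data $u_0\notin S_+$ with $\ell(u_0)=\ell_c$ are exactly
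\[
e^{i\gamma+i\xi x}\lambda\varphi(\lambda x),\qquad \gamma,\xi\in\R,\ \lambda>0 .
\]
None of them belongs to $S_-$.
\end{theorem}

The next two theorems are about Masaki's short-range threshold itself.

\begin{theorem}\label{T3}
Let $N=m=1$. Then $\ell_c(p)\to\sqrt\pi/2$ as $p\downarrow3$. If $u_{0,p}\notin S_+$ is a minimizer for the power $p$, scaled so that $\norm{u_{0,p}}_2=\norm{xu_{0,p}}_2$, then
\[
\inf_{\gamma,\xi\in\R}\norm{u_{0,p}-e^{i\gamma+i\xi x}\varphi}_{\F H^1}\to0\qquad(p\downarrow3).
\]
\end{theorem}

\begin{theorem}\label{T4}
Let $N\ge1$ and $m=1$. As $p\uparrow1+\frac4N$,
\[
\ell_c(p)=\Bigl(1-\frac s2+o(s)\Bigr)\ell(Q_p).
\]
Equivalently, among the non-scattering data with the mass of $Q_p$, the least value of $\norm{xu_0}_2^2$ is $(e^{-1}+o(1))\norm{xQ_p}_2^2$.
\end{theorem}

\begin{remark}
Our upper bounds for $\ell_c$ all come from solutions whose $L^{p+1}$ norm does not tend to zero. The values in Theorems \ref{T2}--\ref{T4} therefore stay the same if the infimum is taken over such solutions only.
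\end{remark}

\begin{remark}
The constant in Theorem \ref{T2} results from the $L^1$ bound of Klaus and Shaw \cite{KS} for the Zakharov--Shabat system and from Carlson's inequality \cite{Ca}. Long-time behavior under the corresponding spectral condition has been studied by nonlinear steepest descent \cite{DZ,CP,BJM}. We obtain \eqref{mod} for all soliton-free data in $\F H^1$ without spectral singularities by a short direct argument (Proposition \ref{free}).
\end{remark}

\begin{remark}
We do not determine $\ell_c(p)$ for a fixed $p>1+\frac2N$. The question in \cite{M1} whether a minimizer lies in $S_-$ is answered here only for $N=1$, $p=3$.
\end{remark}

Section 2 contains the estimate for large solutions and a criterion for scattering. Theorems \ref{T1}--\ref{T4} are proved in Sections 3--6, in this order.

\section{Necessary and sufficient condition for modified scattering}
Write $F(z)=|z|^\alpha z$. As in \cite{CW}, define $v$ on $(0,\infty)\times\R^N$ by
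\[
u(t,x)=t^{-N/2}e^{i|x|^2/4t}\,\overline{v(1/t,x/t)} .
\]
Then
\begin{equation}\label{veq}
i\partial_tv+\Delta v+t^{-b}F(v)=0 .
\end{equation}
The Fourier transform of $e^{-it\Delta}v(t)$ is $c\,\overline{(e^{-i\Delta/t}u(1/t))(2\xi)}$ with $|c|=2^{N/2}$. Hence $\F H^m$ corresponds to $H^m$, and scattering concerns the limit $t\downarrow0$. Multiplying $u_0$ by $e^{i\xi\cdot x}$, which we call a boost, translates $v$ by $2\xi$. The set $S_+$ is invariant under boosts, phase rotations and scaling.

For $m=1$ put
\[
P(t)=\frac{t^{-b}}{p+1}\norm{v(t)}_{p+1}^{p+1}=\frac{\norm{u(1/t)}_{p+1}^{p+1}}{(p+1)t^2},\qquad E(t)=\frac12\norm{\nabla v(t)}_2^2-P(t).
\]
The pseudo-conformal law reads
\begin{equation}\label{energy}
E'=bP/t,\qquad\text{and so}\qquad E(t)\le\tfrac18\norm{xu_0}_2^2 .
\end{equation}
If $w$ is an $H^1$ solution of $i\partial_tw+\Delta w+\kappa(t)F(w)=0$ and $\phi$ is bounded with all its derivatives, we have the virial identity
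\begin{equation}\label{virial}
\frac{d^2}{dt^2}\int\phi|w|^2=4\int D^2\phi(\nabla w,\nabla\bar w)-\int\Delta^2\phi\,|w|^2-\frac{2\alpha\kappa}{p+1}\int\Delta\phi\,|w|^{p+1}.
\end{equation}
See \cite{Caz} for these facts.

In the rest of this section and in Section 3,
\[
N\le3,\quad p_0:=1+\tfrac2N\le p\le1+\tfrac3N,\quad \tfrac N2<m<\beta:=\min(1+\tfrac N2,p_0),
\]
and $\theta=m-\frac N2\in(0,1)$. Note that $b\le1$ and $\beta\le2$. Constants do not depend on $p$.

We use the standard Cauchy theory \cite{Ts,GOV,NO}. The equation is globally well-posed in $L^2$. If $u_0\in\F H^m$, then $e^{-it\Delta}u(t)$ is continuous in $\F H^m$, with norm at most $C(T,\norm{u_0}_2)\norm{u_0}_{\F H^m}$ for $|t|\le T$. Since the power is mass-subcritical, there is $c>0$ with
\begin{equation}\label{short}
\norm{e^{-it\Delta}u(t)-u_0}_2\le C(\norm{u_0}_2)\,|t|^{c}\qquad(|t|\le1).
\end{equation}

\begin{lemma}\label{weak}
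If $p_n\to p$ and $u_{0,n}\rightharpoonup u_0$ in $\F H^m$, then $v_n\to v$ locally uniformly on $(0,\infty)\times\R^N$.
\end{lemma}
\begin{proof}
Locally in time, $v_n$ is bounded in $H^m$ and $\partial_tv_n$ is bounded in $H^{m-2}$. So every subsequence has a further subsequence that converges locally uniformly to a solution of \eqref{veq}. The bound \eqref{short} passes to weak limits. The limit therefore corresponds to the $L^2$ solution with datum $u_0$.
\end{proof}

Let $\delta_hf=f(\cdot+h)-f$, $\delta_h^2=\delta_h+\delta_{-h}$ and $d\mu=|h|^{-N-2m}dh$. Then $\norm f_{\dot H^m}^2$ is a constant multiple of $\int\norm{\delta_h^2f}_2^2\,d\mu$. For $r>\max(1,m)$ we have
\begin{equation}\label{besov}
\int\norm{|\delta_hf|^r}_2^2\,d\mu\le C\norm f_\infty^{2r-2}\norm f_{\dot H^m}^2 ,
\end{equation}
because the left side is comparable to $\sum_j2^{2jm}\norm{f_j}_{2r}^{2r}$, where the $f_j$ are the Littlewood--Paley pieces of $f$. Let $|f|\le A$, and let $\norm{G'}$ be the $C^{0,\beta-1}$ norm on $\{|z|\le A\}$ of the real derivative of $G:\C\to\C$. Taylor's formula and \eqref{besov} give
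\begin{gather}
|\delta_h^2G(f)-G'(f)\delta_h^2f|\le\norm{G'}\,(|\delta_hf|^\beta+|\delta_{-h}f|^\beta),\label{taylor}\\
\norm{G(f)}_{\dot H^m}\le C_A\norm{G'}\,\norm f_{\dot H^m}.\label{comp}
\end{gather}
We introduce
\[
\omega(t)=\sup_{|h|\le\sqrt t}\norm{\delta_hv(t)}_\infty,\qquad \cN(t)=t^{\theta/2}\norm{v(t)}_{\dot H^m}.
\]
By Morrey's inequality, $\omega\le C\cN$.

The next proposition is the main estimate. It rests on the linearization of \eqref{veq} about spatially constant solutions, which was analyzed by Banica and Vega \cite{BV} in the cubic case. A linearization about large profiles is also used in \cite{KM}, for the defocusing final state problem.

\begin{proposition}\label{growth}
For every $A\ge1$ there are $\eps_A,C_A>0$ with the following property. If $0<t_2<t_1\le1$, and $\norm{v(t)}_\infty\le A$ and $\omega(t)\le\eps_A$ on $[t_2,t_1]$, then
\[
\cN(t)\le C_A(t/t_1)^{\theta/4}\cN(t_1)\qquad(t_2\le t\le t_1).
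\]
\end{proposition}
\begin{proof}
Constants may depend on $A$. By \eqref{comp} and Gronwall's inequality,
\begin{equation}\label{crude}
\norm{v(t)}_{\dot H^m}\le(t'/t)^C\norm{v(t')}_{\dot H^m}\qquad(t_2\le t\le t'\le t_1).
\end{equation}
It thus suffices to find $L>1$ and $\eps=\eps_A$ such that $\norm{v(t_0/L)}_{\dot H^m}\le L^{\theta/4}\norm{v(t_0)}_{\dot H^m}$ whenever $[t_0/L,t_0]\subset[t_2,t_1]$.

Replace $v$ by $v(t_0t,\sqrt{t_0}x)$. The time interval becomes $[1/L,1]$, the coefficient in \eqref{veq} becomes a decreasing function $\kappa(t)=t_0^{1-b}t^{-b}\le1/t$, and
\begin{equation}\label{osc}
|\delta_hv|\le(1+|h|\sqrt L)\,\eps .
\end{equation}
Below, $o(1)$ tends to zero with $\eps$ when all other parameters are fixed.

\emph{Step 1: comparison with the ODE.} Let $\Gamma_t(z)=z\exp(i|z|^\alpha\int_1^t\kappa)$. Fix an even mollifier $\zeta\ge0$ supported in the unit ball, and put $\tilde v=\zeta*v$. Then
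\[
i\partial_t\tilde v+\kappa F(\tilde v)=-\Delta\tilde v+\kappa\bigl(F(\tilde v)-\zeta*F(v)\bigr).
\]
The right side and $v-\tilde v$ are $O(C_L\eps)$ in $L^\infty$ by \eqref{osc}. They are $O(C_L\norm{v(1)}_{\dot H^m})$ in $L^2$ by \eqref{comp} and \eqref{crude}, since $m<2$. Gronwall's inequality at each $x$ gives
\begin{equation}\label{ode}
\norm{v(t)-\Gamma_t(v(1))}_\infty\le C_L\eps,\qquad \norm{v(t)-\Gamma_t(v(1))}_2\le C_L\norm{v(1)}_{\dot H^m}.
\end{equation}

\emph{Step 2: constant coefficients.} In this step and the next we prove that, for $\eps$ small depending on $L$,
\begin{equation}\label{lin}
i\partial_tg+\Delta g+\kappa F'(v)g=0\quad\Longrightarrow\quad\norm{g(1/L)}_2\le CL^{\theta/8}\norm{g(1)}_2 .
\end{equation}
First replace $v$ by $\Gamma_t(z)$, with a constant $0<|z|\le A$; the case $z=0$ is trivial. Write $g=|z|^{-1}\Gamma_t(z)(g_1+ig_2)$ with $g_1,g_2$ real. Then
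\[
\partial_t\hat g_1=|\xi|^2\hat g_2,\qquad\partial_t\hat g_2=(k(t)-|\xi|^2)\hat g_1,
\]
where $k=\alpha|z|^\alpha\kappa$ is decreasing and $k\le k_0/t$ with $k_0=3A^3$. Let $0<\delta<1$. For fixed $\xi$ we distinguish three ranges of $t$.
\begin{itemize}
\item If $t|\xi|^2\ge2k_0$, then $(1-k|\xi|^{-2})|\hat g_1|^2+|\hat g_2|^2$ is comparable to $|\hat g_1|^2+|\hat g_2|^2$, and it does not increase as $t$ decreases.
\item The range $\delta\le t|\xi|^2\le2k_0$ costs a factor $C_\delta$, by Gronwall's inequality.
\item If $t|\xi|^2\le\delta$, then $n=\delta^{-1/2}|\hat g_1|+|\hat g_2|$ satisfies $|n'|\le k_0\sqrt\delta\,n/t$.
\end{itemize}
The choice $k_0\sqrt\delta=\theta/8$ proves \eqref{lin} in this case.

\emph{Step 3: slowly varying coefficients.} Let $\norm{g(1)}_2=1$. All linear flows in this step have norm at most $C_L$ on $L^2$. Write
\[
\kappa F'(\Gamma_t(v(1)))g=V_1g+V_2\bar g,
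\]
and then replace $V_j$ by $\zeta*V_j$. The function $V_1$ is real, $V_j$ and $\partial_tV_j$ are $O(C_L)$, and $\nabla V_j$ and $\Delta V_j$ are $o(1)$. By \eqref{osc} and \eqref{ode},
\begin{equation}\label{lin2}
\norm{i\partial_tg+\Delta g+V_1g+V_2\bar g}_2=o(1).
\end{equation}
Split $g=g^\flat+g^\sharp$ by a smooth, real, even multiplier, into frequencies $|\xi|\le2\Lambda$ and $|\xi|\ge\Lambda\ge1$. The commutators of the multiplier with $V_j$ are $o(1)$, so both pieces satisfy \eqref{lin2}.

For the high frequencies we have
\[
\frac d{dt}\norm{g^\sharp}_2^2=-2\Im\int V_2(\overline{g^\sharp})^2+o(1)
\]
and, after an integration by parts,
\[
\frac d{dt}\int V_2\,\overline{g^\sharp}\,\Delta^{-1}\overline{g^\sharp}=-2i\int V_2(\overline{g^\sharp})^2+O(C_L/\Lambda).
\]
Hence $\norm{g^\sharp(1/L)}_2^2\le1+C_L/\Lambda+o(1)$.

For the low frequencies take $\chi\in C_c^\infty$ with $\norm\chi_2=1$, and put $g_y=\rho^{-N/2}\chi((x-y)/\rho)g^\flat$. This function solves the equation of Step 2 with $z=v(1,y)$, up to an error of size $C_L\Lambda/\rho+o(1)$ in $L^2_{x,y}$. Apply Step 2 and integrate in $y$. Choosing $\Lambda$ large, then $\rho$ large, then $\eps$ small, we obtain \eqref{lin}.

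\emph{Step 4: second differences.} For $|h|\le R$ we apply \eqref{lin} and Duhamel's formula to $\delta_h^2v$. The source term is bounded by \eqref{taylor}. Take $r\in(\max(1,m),\beta)$. Then $|\delta_hv|^\beta\le o(1)|\delta_hv|^r$ by \eqref{osc}, so the source term is controlled by \eqref{besov} and \eqref{crude}. For $|h|>R$ we use the $L^2$ bound in \eqref{ode}, together with \eqref{comp} and $\norm{\Gamma_{1/L}'}\le C(1+\log L)^2$. Altogether
\[
\norm{v(1/L)}_{\dot H^m}\le\bigl(CL^{\theta/8}+o(1)+C(1+\log L)^2+C_LR^{-m}\bigr)\norm{v(1)}_{\dot H^m}.
\]
We conclude by choosing $L$, then $R$, then $\eps$.
\end{proof}

\begin{proposition}\label{crit}
\textup{(1)} For every $A\ge1$ there is $\eta_A>0$ such that the following holds. If $\norm{v(t_1)}_\infty\le A$ and $\cN(t_1)\le\eta_A$ for some $t_1\le1$, then $u_0\in S_+$, and
\[
\norm{v(t)}_\infty\le A+1,\qquad\omega(t)\le(t/t_1)^{\theta/4}\qquad(0<t\le t_1).
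\]

\textup{(2)} Let $p=p_0$. Then $u_0\in S_+$ if and only if $v$ is bounded on $(0,1]\times\R^N$ and $\omega(t)\to0$ as $t\downarrow0$.
\end{proposition}
\begin{proof}
(1) Consider an interval $[t_2,t_1]$ on which $\norm v_\infty\le A+1$ and $\omega\le\eps_{A+1}$. There $\cN(t)\le C\eta_A(t/t_1)^{\theta/4}$ by Proposition \ref{growth}. We now argue as in \cite{HN}. Let $f=e^{-it\Delta}v$. From $\norm{(e^{-it\Delta}-1)g}_\infty\le Ct^{\theta/2}\norm g_{\dot H^m}$ and \eqref{comp} we get
\[
\norm{f-v}_\infty\le C\cN,\qquad\norm{i\partial_tf+t^{-b}F(f)}_\infty\le C\cN/t .
\]
Thus $\bigl|\partial_t|f|\bigr|\le C\cN/t$, and so $\norm v_\infty\le A+C\eta_A$. Also $\omega\le C\cN$. For small $\eta_A$, a continuity argument extends these bounds to $(0,t_1]$.

If $p=p_0$, then $|f|$ converges uniformly, at a power rate, to a function $w$. The time derivative of $fe^{-iw^\alpha\log t}$ is therefore integrable in $L^\infty$, which gives \eqref{mod}. If $p>p_0$, then $t^{-b}$ is integrable, and \eqref{comp} with Gronwall's inequality shows that $f$ converges in $H^m$.

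(2) If $v$ is bounded and $\omega\to0$, then $\cN\to0$ by Proposition \ref{growth}, and (1) applies.

Conversely, assume \eqref{mod}. Then $v$ is bounded. The function $|W|$ is the uniform limit of $|v(t)|$, so it is uniformly continuous. Let $t_n\to0$ and $x_n\in\R^N$. We may assume that $|W(x_n)|\to w$. Put
\[
\psi_n(t,y)=e^{-iw^\alpha\log t}\,v(t_nt,x_n+\sqrt{t_n}\,y),\qquad1\le t\le2 .
\]
By \eqref{mod} and \eqref{veq}, both $\psi_n(t)-\psi_n(1)$ and $(i\partial_t+\Delta)\psi_n$ tend to zero locally uniformly. Hence so does the Laplacian of the bounded function $\int_1^2\psi_n\,dt$. By interior estimates and Liouville's theorem, this function converges locally uniformly to a constant along a subsequence. The same is then true of $\psi_n(1)$. This proves $\omega\to0$.
\end{proof}

\section{Profiles and proof of Theorem \ref{T1}}
Given a bounded sequence $(u_{0,n})$ in $\F H^m$, we call $\psi$ a \emph{profile} if it is the weak limit of $e^{-i\xi_n\cdot x}u_{0,n}$ along a subsequence, for some $\xi_n\in\R^N$.

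\begin{proposition}\label{closed}
Let $p_n\ge p_0$ and $p_n\to p_0$. Let $(u_{0,n})$ be bounded in $\F H^m$, with $u_{0,n}\notin S_+$ for the power $p_n$. Then some profile lies outside $S_+$ for the power $p_0$.
\end{proposition}
\begin{proof}
Fix $\eta>0$ so small that Proposition \ref{crit}(1) applies, with $A=t_1=1$, to all data of norm at most $\eta$. Passing to subsequences, extract profiles $\psi^1,\psi^2,\dots$ of norm greater than $\eta$ whose parameters satisfy $|\xi_n^j-\xi_n^k|\to\infty$ for $j\ne k$. The functions $e^{i\xi_n^j\cdot x}\psi^j$ are asymptotically orthogonal, so the process stops by Bessel's inequality. Every profile of the resulting subsequence either has norm at most $\eta$ or is a boost of one of finitely many $\psi^j$.

Suppose that all profiles lie in $S_+$. By Proposition \ref{crit} we can choose $A$, and then $t_1$, so that the solution of every profile satisfies $\norm v_\infty\le A-1$ and $\omega\le\eps_A/2$ on $(0,t_1]$. Since $\cN_n(t_1)$ is bounded, there is $t_2<t_1$ with $C_A(t_2/t_1)^{\theta/4}\cN_n(t_1)\le\eta_A$ for all $n$.

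For large $n$ we have $\norm{v_n}_\infty\le A$ and $\omega_n\le\eps_A$ on $[t_2,t_1]$. Indeed, if this failed at points $x_n$, we could move them to the origin by boosts, and Lemma \ref{weak} would yield a profile that violates the bounds above. Proposition \ref{growth} now gives $\cN_n(t_2)\le\eta_A$. By Proposition \ref{crit}(1), $u_{0,n}\in S_+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The profiles of a strongly convergent sequence are zero and the boosts of its limit. So the complement of $S_+$ is closed, by Proposition \ref{closed}.

For $c<1$ close to $1$ the datum $cQ_p$ has negative energy. As in \cite{M1}, its solution does not decay in $L^{p+1}$. Thus $\ell_c<\ell(Q_p)$.

Take a minimizing sequence, scaled so that $\norm{u_{0,n}}_2=\norm{|x|^mu_{0,n}}_2=\ell(u_{0,n})$. It has a profile $u_{0,c}\notin S_+$. Weak lower semicontinuity gives $\ell(u_{0,c})\le\ell_c$, so equality holds. Finally $\ell_c>0$, because $u_{0,c}\ne0$.
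\end{proof}

\section{Proof of Theorem \ref{T2}}
Let $N=m=1$, $p=3$ and $q=u/\sqrt2$. The Zakharov--Shabat system is
\begin{equation}\label{ZS}
\partial_x\Phi=(-iz\sigma_3+U)\Phi,\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad U=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\end{equation}
For $q_0\in L^1$ and $\Im z\ge0$ we set $a(z)=n_1(+\infty)$, where
\begin{equation}\label{n}
n_1'=q_0n_2,\qquad n_2'=2izn_2-\overline{q_0}\,n_1,\qquad(n_1,n_2)(-\infty)=(1,0).
\end{equation}
We need the following facts of direct scattering theory \cite{BC,FT}.

The function $a$ is continuous, is analytic for $\Im z>0$, and tends to $1$ at infinity. It depends continuously on $q_0\in L^1$, uniformly in $z$. Its zeros in $\Im z>0$ are eigenvalues of \eqref{ZS}.

If $q_0$ is a Schwartz function, so is $q(t)$. For real $z$ let $\Phi^\pm\in SU(2)$ be the solutions of \eqref{ZS} asymptotic to $e^{-i(zx+2z^2t)\sigma_3}$ as $x\to\pm\infty$. Then $\Phi^-=\Phi^+T(z)$, where $T$ does not depend on $t$ and $T_{11}=a$. Suppose moreover that $a$ has no zeros, and let $r=T_{21}/a$. Then $r$ is a Schwartz function, and
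\[
\Psi_+=\Phi^+\begin{pmatrix}1&0\\r&1\end{pmatrix},\qquad\Psi_-=\Phi^+\begin{pmatrix}1&-\bar r\\0&1\end{pmatrix}
\]
extend analytically to $\pm\Im z>0$. The matrix $M=\Psi_\pm e^{i(zx+2z^2t)\sigma_3}$ has an asymptotic expansion $I+M_1/z+M_2/z^2+\cdots$. It is the same in both closed half-planes, and it may be differentiated in $x$ and $z$.

\begin{lemma}\label{planch}
Let $I$ be an interval, and let $\Phi(x,z)$, $z\in\R$, be unitary solutions of \eqref{ZS}. For every off-diagonal matrix function $G\in L^1\cap L^2(I)$,
\[
\Bigl\|\int_I\Phi^{-1}G\Phi\,dx\Bigr\|_{L^2_z}\le Ce^{2\norm q_{L^1(I)}}\norm G_{L^2(I)} .
\]
\end{lemma}
\begin{proof}
Write $G_z=e^{izx\sigma_3}Ge^{-izx\sigma_3}$, and define $U_z$ in the same way. Then $Y=e^{izx\sigma_3}\Phi$ solves $Y'=U_zY$, and the integrand equals $Y^*G_zY$. By unitarity we may assume that $Y$ is the identity at the left end of $I$. Expand $Y$ and $Y^*$ in iterated integrals of factors $U_z(x_j)$. For fixed $x_j$, the remaining integral of $G_z$ over $x>\max_jx_j$ is a Fourier transform, of $L^2_z$ norm at most $C\norm G_2$. Minkowski's inequality and summation of the two series give the claim.
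\end{proof}

\begin{proposition}\label{free}
If $u_0\in\F H^1$ and $a$ has no zeros in $\Im z\ge0$, then $u_0\in S_+$.
\end{proposition}
\begin{proof}
We first show that there is $C=C(u_0)$ such that, for all $t>0$ and all bounded intervals $I$,
\begin{equation}\label{local}
\norm{v(t)}_{L^1(I)}\le\sqrt t\quad\Longrightarrow\quad\norm{\partial_xv(t)}_{L^2(I)}\le C .
\end{equation}
Assume to begin with that $q_0$ is a Schwartz function. At $t=0$, differentiation of $Y'=U_zY$ in $z$ gives
\[
T^{-1}T'=\int_\R(\Phi^-)^{-1}\,2ix\sigma_3U\,\Phi^-dx .
\]
By Lemma \ref{planch}, $\norm{r'}_2$ is bounded in terms of $\norm{q_0}_{\F H^1}$ and $\inf|a|$.

At any time $t$ consider
\[
B_\pm=\partial_z\Psi_\pm\,\Psi_\pm^{-1}=\partial_zM\,M^{-1}-i(x+4zt)R,\qquad R=M\sigma_3M^{-1}.
\]
Insert $R=\sigma_3+R_1/z+R_2/z^2+\cdots$ into $\partial_xR=[-iz\sigma_3+U,R]$. Since $R_1=[M_1,\sigma_3]$ is off-diagonal, we find $R_1=iU$ and $(R_2)_{12}=-\partial_xq/2$. The coefficient of $1/z$ in $(B_\pm)_{12}$ is therefore $Jq:=xq+2it\partial_xq$. Cauchy's theorem in the two half-planes gives
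\[
Jq=-\frac1{2\pi i}\int_\R(B_+-B_-)_{12}\,dz,\qquad B_+-B_-=\Phi^+\begin{pmatrix}0&\overline{r'}\\r'&0\end{pmatrix}(\Phi^+)^{-1}.
\]
By Lemma \ref{planch} and duality,
\[
\norm{Jq(t)}_{L^2(I)}\le Ce^{2\norm{q(t)}_{L^1(I)}}\norm{r'}_2 .
\]
In terms of $v$ this says that $\norm{\partial_xv(t)}_{L^2(I)}\le C\exp(2t^{-1/2}\norm{v(t)}_{L^1(I)})$. By approximation and Lemma \ref{weak}, the same bound holds for $u_0\in\F H^1$. This proves \eqref{local}.

Let $t\le1$ and $A(t)=1+\norm{v(t)}_\infty$. We may apply \eqref{local} to intervals of length $\sqrt t/A$. The oscillation of $v(t)$ on an interval of length $d\ge\sqrt t$ is thus at most $CdA^{1/2}t^{-1/4}$. In particular,
\begin{equation}\label{om}
\omega(t)\le CA^{1/2}t^{1/4}.
\end{equation}
Taking $d=t^{1/5}$ and using conservation of mass, we get $A\le Ct^{-1/10}+CA^{1/2}t^{-1/20}$. Hence $A\le Ct^{-1/10}$, and $\omega$ is bounded.

Let $\tilde v(t)$ be the mollification of $v(t)$ at scale $\sqrt t$. Then $|\tilde v-v|\le\omega$ and $|i\partial_t\tilde v+t^{-1}F(\tilde v)|\le CA^2\omega/t$. Integrating $\partial_t|\tilde v|$, we find
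\[
A(t)\le C+C\int_t^1\tau^{-3/4}A(\tau)^{5/2}d\tau .
\]
One use of this inequality gives $A\le C(1+|\log t|)$, and a second shows that $A$ is bounded. Then $\omega\to0$ by \eqref{om}, and Proposition \ref{crit}(2) applies.
\end{proof}

The spectral statements in the next lemma go back to \cite{KS}. We include the short proofs.

\begin{lemma}\label{KS}
\textup{(1)} If $\norm{q_0}_1<\pi/2$, then $|a|\ge\cos\norm{q_0}_1$.

\textup{(2)} If $\norm{q_0}_1=\pi/2$ and $a$ has a zero, then $q_0=e^{i\gamma+i\xi x}|q_0|$ for some $\gamma,\xi\in\R$.

\textup{(3)} If $0\le q_0\in C_c^\infty$ and $\pi/2<\norm{q_0}_1<3\pi/2$, then $\inf_t\norm{q(t)}_4>0$.
\end{lemma}
\begin{proof}
Let $\vartheta(x)=\int_{-\infty}^x|q_0|$.

(1) By \eqref{n}, $w=n_2/n_1$ satisfies $|w|'\le|q_0|(1+|w|^2)$. Hence $|w|\le\tan\vartheta$. Then $(\log|n_1|)'\ge-\vartheta'\tan\vartheta$, so $|n_1|\ge\cos\vartheta$.

(2) By Hurwitz's theorem, a zero with $\Im z>0$ would persist for $cq_0$ with $c<1$ close to $1$. This contradicts (1). So the zero is real, and after a boost it is $z=0$. Then $(n_1,n_2)$ moves on the unit sphere of $\C^2$ with speed $|q_0|$ and joins two orthogonal vectors. Its length is $\pi/2$, so it is a geodesic $(\cos\vartheta,e^{i\gamma}\sin\vartheta)$. The equation $n_1'=q_0n_2$ shows that $q_0$ has constant phase.

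(3) Here $a$ is real on the imaginary axis, and $a(0)=\cos\norm{q_0}_1<0$. So $a(ik)=0$ for some $k>0$. At every time, $ik$ is an eigenvalue of $i\sigma_3\partial_x-i\sigma_3U$. The first term is self-adjoint, whence $\norm{q(t)}_\infty\ge k$. Since $q(t)$ is bounded in $H^1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By scaling let $\norm{u_0}_2=\norm{xu_0}_2=\ell(u_0)$. The Cauchy--Schwarz inequality gives Carlson's inequality
\[
2\norm{q_0}_1^2=\norm{u_0}_1^2\le\pi\int(1+x^2)|u_0|^2=2\pi\ell(u_0)^2,
\]
with equality only if $|u_0|$ is a multiple of $\varphi$. Note that $\norm\varphi_2=\norm{x\varphi}_2=\sqrt\pi/2$ and $\norm{\varphi/\sqrt2}_1=\pi/2$.

Suppose that $u_0\notin S_+$ and $\ell(u_0)\le\sqrt\pi/2$. Then $\norm{q_0}_1\le\pi/2$, and $a$ has a zero by Proposition \ref{free}. Lemma \ref{KS}(1) forces equality, so $|u_0|=\varphi$. Lemma \ref{KS}(2) then gives $u_0=e^{i\gamma+i\xi x}\varphi$.

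Conversely, $\varphi$ is a limit in $\F H^1$ of data covered by Lemma \ref{KS}(3). These lie outside $S_+$, which is open by Theorem \ref{T1}. Hence $\varphi\notin S_+$. The last assertion holds because the family of minimizers is invariant under conjugation.
\end{proof}

\section{Proof of Theorem \ref{T3}}
The lower bound will follow from Proposition \ref{closed}. For the upper bound we must show that the solutions in Lemma \ref{KS}(3) still fail to decay for $p$ near $3$, although the eigenvalue is no longer conserved. We use a virial weight that adapts itself to the clusters of mass, in the spirit of Graf's construction in many-body scattering \cite{Gr}.

\begin{lemma}\label{trap}
Let $N=1$, $3\le p\le4$ and $\norm{u_0}_{\F H^1}\le B$. There are $C,t_*>0$, depending only on $B$, such that if $\norm{u(t)}_{p+1}\to0$ as $t\to\infty$, then
\[
\sup_{t_1\le t\le2t_1}t^2E(t)\ge-Ct_1^{2/11}\qquad(0<t_1\le t_*).
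\]
\end{lemma}
\begin{proof}
By \eqref{energy} and the Gagliardo--Nirenberg inequality, $\norm{\partial_xv(t)}_2\le C/t$ for $t\le1$. Fix a small $t_0$. For $t=t_0^2\tau\in[t_0/2,2t_0]$ put $w(\tau,y)=t_0^{1/2}v(t,t_0y)$. Then $\norm w_{H^1}\le C$, and $w$ solves \eqref{veq} with the coefficient $(t/t_0)^{-b}$.

Let $\eps=t_0^{1/11}$, $d=\eps^{-1}$ and $R=\eps^{-10}$. If $|w(y_0)|\ge\eps$, then by H\"older continuity $w$ has mass at least $\nu:=c\eps^4$ in $[y_0-1,y_0+1]$. Let $\zeta_d$ be the mollifier at scale $d$. For a finite, possibly empty, set $Z\subset\R$ put $\phi_Z=\min(R,\operatorname{dist}(\cdot,Z))^2$, and define
\[
V(\tau)=\min_Z\Bigl(\int(\zeta_d*\phi_Z)|w|^2+\frac{\nu R^2}{10}\,\#Z\Bigr).
\]
The minimum is attained, because $\#Z$ is bounded along a minimizing sequence and distant points can be discarded. Also $0\le V\le CR^2$.

Fix $\tau$ and a minimizer $Z$. The distribution $\lambda=2-\phi_Z''$ is a nonnegative measure. Let $k=\zeta_d*\lambda$. We compare $Z$ with three kinds of competitors.
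\begin{enumerate}
\item If $|w(y_0)|\ge\eps$, then $\operatorname{dist}(y_0,Z)\le R/2$. Otherwise adding $y_0$ to $Z$ would lower the integral by at least $\nu R^2/5$.
\item Any two points of $Z$ are at a distance $D\ge c\nu R$. Indeed, removing one of them raises $\phi_Z$ by at most $2RD$.
\item Comparison with $Z\pm h$ gives $\int(\zeta_d*\delta_h^2\phi_Z)|w|^2\ge0$. Here $\delta_h^2\phi_Z=2h^2-(h-|\cdot|)_+*\lambda$. With $h=4d$ we obtain
\begin{equation}\label{tent}
\int\lambda([y-2d,y+2d])\,|w(y)|^2dy\le Cd .
\end{equation}
In particular $\int(k+d^2|k''|)|w|^2\le C$.
\end{enumerate}
We claim that $k(y_0)=0$ whenever $|w(y_0)|\ge\eps$. By (1), the restriction of $\lambda$ to $[y_0-d,y_0+d]$ consists of atoms at midpoints of consecutive points of $Z$. By (2), such an atom has mass at least $c\nu R$. If one were present, \eqref{tent} would give $\nu^2R\le Cd$, that is, $\eps^{-2}\le C\eps^{-1}$. This is false for small $t_0$, and the claim follows. As $\alpha\ge2$, we deduce that $\int k|w|^{p+1}\le C\eps^2$.

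The function $V$ is a minimum of $C^2$ functions with uniformly bounded second derivatives. So the singular part of $V''$ is nonpositive, and almost everywhere $V''$ is at most the second derivative of a function attaining the minimum. Apply \eqref{virial} to $\zeta_d*\phi_Z$, whose second derivative is $2-k$. In the sense of distributions,
\[
\partial_\tau^2V\le t_0^2(16E+8bP)+C\eps^2=8t_0^2\,t^{-1}(t^2E)'+C\eps^2 .
\]
Take a smooth $\psi\ge0$ supported in $[1/2,2]$ with $\sum_{j\in\mathbb Z}\psi(2^jt)=1$. Two integrations by parts give
\[
\int\psi(t/t_0)\,(t^2E)'\,dt\ge-C(t_0^2R^2+\eps^2)\ge-Ct_0^{2/11}.
\]
Sum this over $t_0=2^{-j}t_1$, $j\ge0$, and integrate by parts once more. There is no boundary term at $t=0$, because $-P\le E\le C$ and $t^2P\to0$. What remains is an average of $t^2E$ over $[t_1,2t_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u_0=\sqrt2q_0$ with $q_0$ as in Lemma \ref{KS}(3). For the cubic equation, $P(t)\ge ct^{-2}$. Denote by $E_p$ the energy for the same datum and the power $p$. By \eqref{energy}, Lemma \ref{weak} and Fatou's lemma,
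\[
\limsup_{p\downarrow3}E_p(2t_1)\le C-c\int_{2t_1}^1t^{-3}dt\le-c't_1^{-2}
\]
for small $t_1$. Recall that $E_p$ is nondecreasing. If $t_1$ is fixed small enough, the conclusion of Lemma \ref{trap} therefore fails for all $p$ near $3$. For these powers the solution does not decay, and $u_0\notin S_+$. Letting $u_0\to\varphi$, we get $\limsup_{p\downarrow3}\ell_c(p)\le\sqrt\pi/2$.

Now let $p_n\downarrow3$. Minimizers $u_{0,p_n}$ exist by \cite{M2}; see also \cite{M3}. After normalization they are bounded in $\F H^1$. By Proposition \ref{closed} they have a profile $\psi$ outside $S_+$ for $p=3$. Along the corresponding subsequence,
\[
\frac{\sqrt\pi}2\le\ell(\psi)\le\max(\norm\psi_2,\norm{x\psi}_2)\le\liminf\ell_c(p_n)\le\limsup\ell_c(p_n)\le\frac{\sqrt\pi}2 .
\]
So the norms converge, and the convergence to $\psi$ is strong. By Theorem \ref{T2}, $\psi=e^{i\gamma+i\xi x}\varphi$. Since $(p_n)$ was arbitrary, the proof is complete.
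\end{proof}

\section{Proof of Theorem \ref{T4}}
Let $Q=Q_{1+4/N}$, $M_Q=\norm Q_2^2$, $K_Q=\norm{\nabla Q}_2^2$ and $V_Q=\norm{xQ}_2^2$. We use three standard facts \cite{We1,We2,Caz}.

First, $Q_p$ optimizes the Gagliardo--Nirenberg inequality. With $l_g=\norm{\nabla Q_p}_2/\norm{\nabla g}_2$ the inequality reads
\begin{equation}\label{GN}
\frac1{p+1}\norm g_{p+1}^{p+1}\le\frac{\norm{\nabla g}_2^2}{2-b}\;l_g^{\,b}\Bigl(\frac{\norm g_2}{\norm{Q_p}_2}\Bigr)^{\alpha+b}.
\end{equation}
Second, suppose that $g_n\ge0$, $\norm{g_n}_2^2\to M_Q$, $\norm{\nabla g_n}_2^2\to K_Q$ and $\liminf\norm{g_n}_{2+4/N}\ge\norm Q_{2+4/N}$. Then $g_n\to Q$ in $H^1$ up to translations. Third, by uniqueness and uniform exponential decay of ground states, $Q_p\to Q$ in $H^1\cap\F H^1$ as $b\to0$.

By scaling we may restrict attention to data with $\norm{u_0}_2=\norm{Q_p}_2$. For them
\[
\ell(u_0)/\ell(Q_p)=(\norm{xu_0}_2/\norm{xQ_p}_2)^s .
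\]
The datum $\lambda^{-N/2}Q_p(\cdot/\lambda)$ gives equality in \eqref{GN}, and so has negative energy if $\lambda^b>1-b/2$. Its solution does not decay in $L^{p+1}$. Since $(1-b/2)^{1/b}\to e^{-1/2}$, this proves the upper bound.

For the lower bound suppose that, along a sequence $b\to0$, there are $u_0\notin S_+$ with
\[
\norm{u_0}_2=\norm{Q_p}_2,\qquad\norm{xu_0}_2\le\lambda_*\norm{xQ_p}_2,
\]
where $\lambda_*<e^{-1/2}$ is fixed. We derive a differential inequality for the width of the solution. It is a one-sided form of the equation predicted by formal modulation theory; compare \cite{FP}.

\emph{Step 1: slow variables.} Put $w(\tau,y)=b^{N/4}v(\sqrt b\,\tau,\sqrt b\,y)$, so that
\[
i\sqrt b\,\partial_\tau w+\Delta w+\tau^{-b}F(w)=0 .
\]
Let $f=|w|$, $l=l_f$ and $j=2b^{-1/2}\Im(\bar w\nabla w)$. Then
\[
\partial_\tau f^2+\operatorname{div}j=0,\qquad|\nabla w|^2=|\nabla f|^2+\tfrac b4|j/f|^2 .
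\]
With $\cE(g)=\frac12\norm{\nabla g}_2^2-\frac{\tau^{-b}}{p+1}\norm g_{p+1}^{p+1}$, the bound \eqref{energy} becomes
\begin{equation}\label{e1}
\norm{j/f}_2^2+8b^{-1}\cE(f)\le\lambda_*^2\norm{xQ_p}_2^2 .
\end{equation}
Hence, by \eqref{GN},
\begin{equation}\label{e2}
\norm{j/f}_2^2\le\lambda_*^2\norm{xQ_p}_2^2+\frac{4\norm{\nabla Q_p}_2^2}{b\,l^2}\Bigl(\frac{(l/\tau)^b}{1-b/2}-1\Bigr).
\end{equation}
The right side must be nonnegative, so $l\ge c\min(1,\tau)$.

Fix $H>1$. Whenever $\tau$ and $l(\tau)$ lie in $[b,H]$, we have $(l/\tau)^b=1+o(1)$ and $l^2\cE(f)\le o(1)$. By H\"older's inequality and the second fact above, there are $X(\tau)\in\R^N$ such that
\begin{equation}\label{near}
\norm{l^{N/2}f(\tau,X+l\,\cdot)-Q}_{H^1}=o(1),
\end{equation}
uniformly for such $\tau$.

\emph{Step 2: an upper bound for $l$.} Let $\varsigma=N(\frac12-\frac1{p+1})$, so that $\alpha\varsigma=2(1-\varsigma)-b$. Apply Strichartz' estimate with the pair $(2/\varsigma,p+1)$ to $\nabla v$, and use $\norm v_{p+1}\le C\norm{\nabla v}_2^\varsigma$. As in \cite{CW}, $v$ extends continuously in $H^1$ to $t=0$ if, for some $t$, the quantity $t^{1-\varsigma-b}\norm{\nabla v(t)}_2^{\alpha\varsigma}$ is below a constant independent of $b$. This is excluded, since $u_0\notin S_+$. Taking $t=b^{3/2}$, we get $\norm{\nabla w(b)}_2^2\ge cb^{-1/2}$. On the other hand, \eqref{e1} and \eqref{GN} give $\norm{\nabla w(b)}_2^2\le Cb+Cl(b)^{b-2}$. Thus $l(b)\le Cb^{1/4}$.

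Suppose that $l$ passes from $h$ to $2h$ on an interval $[\tau',\tau'']\subset[b,H]$ and stays between these values, where $b\le h\le H/2$. By \eqref{near}, and because $Q$ is radially decreasing, $\int e^{-|y-X(\tau')|/h}f^2dy$ drops by a fixed amount. The continuity equation and \eqref{e2} give
\[
ch\le\int_{\tau'}^{\tau''}\norm{j/f}_2\,d\tau\le C\int_0^{\tau''}\bigl(1+h^{-1}+(h\tau)^{-1/2}\bigr)d\tau .
\]
So $h\le C(\tau''+(\tau'')^{1/3})$, where $C$ does not depend on $H$ once $b$ is small. It follows that on every bounded range of $\tau\ge b$, for small $b$,
\begin{equation}\label{lup}
l(\tau)\le C(b^{1/4}+\tau^{1/3}+\tau).
\end{equation}

From now on $\tau$ ranges over compact subsets of $(0,\infty)$, on which constants may depend. There $l$, $1/l$ and $\norm{j/f}_2$ are bounded. Hence $\int\phi f^2$ is Lipschitz in $\tau$, with constant $C\norm{\nabla\phi}_\infty$. Translate so that $X(1)=0$. By \eqref{near} and the Arzel\`a--Ascoli theorem, $l$ and $X$ converge locally uniformly along a subsequence. The limits $l_0>0$ and $X_0$ are locally Lipschitz.

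\emph{Step 3: tails.} Let $D(A)=\int_{|y|>A}(f^2+|\nabla f|^2)$. By \eqref{near}, $D(A)$ is small when $A$ is large and $b$ is small. Take cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $|y|\le A$ and $\chi_1=0$ for $|y|\ge2A$. By \eqref{GN}, $\cE(\chi_1f)\ge c\norm{\chi_2f}_2^2-Cb$. By \eqref{e1} and Sobolev's inequality,
\[
Cb\ge\cE(f)\ge\cE(\chi_1f)+\tfrac12\norm{\nabla(\chi_2f)}_2^2-CA^{-2}D(A)-CD(A)^{(p+1)/2}.
\]
Thus $D(2A)\le Cb+2^{-8}D(A)$ for large $A$, and so $D(A)\le C(b+A^{-8})$. Since $\norm{j/f}_2$ is bounded,
\begin{equation}\label{tail}
\int_{|y|>A}(|w|^2+|\nabla w|^2)\le C(b+A^{-8}).
\end{equation}

\emph{Step 4: the differential inequality.} Choose a radial cutoff $0\le\chi\le1$ that equals $1$ for $|y|\le b^{-1/8}$, vanishes for $|y|\ge b^{-1/4}$, and satisfies $|y|^k|\nabla^k\chi|\le C_k/|\log b|$ for $k\ge1$. Define $\phi$ by $\nabla\phi=2y\chi^2$ and $\phi(0)=0$. Put
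\[
V=\int\phi f^2,\qquad Y=\int y\chi^2f^2 .
\]
By \eqref{near} and \eqref{tail}, $V\to V_Ql_0^2+M_Q|X_0|^2$ and $Y\to M_QX_0$. By \eqref{virial} and \eqref{tail}, $bY''=o(b)$. Hence $X_0''=0$.

The bounded functions $V'=2\int\chi^2y\cdot j$ and $Y'=\int\chi^2j+o(1)$ converge weakly-$*$ to the derivatives of the limits. Use
\[
\norm{\chi j/f}_2^2\ge2\int\chi^2j\cdot B-\int\chi^2f^2|B|^2,\qquad B=X_0'+\frac{l_0'}{l_0}(y-X_0).
\]
It shows that every weak-$*$ limit of $\norm{\chi j/f}_2^2$ is at least $V_Q(l_0')^2+M_Q|X_0'|^2$. With \eqref{e2} we obtain
\begin{equation}\label{first}
(l_0')^2\le\lambda_*^2+\frac\kappa{l_0^2}\Bigl(\frac12+\log\frac{l_0}\tau\Bigr)\le\lambda_*^2+\frac\kappa{2\tau^2},\qquad\kappa:=\frac{4K_Q}{V_Q}.
\end{equation}

Next, $D^2\phi-2\chi^2I$ is $O(1/|\log b|)$ and is supported in $|y|\ge b^{-1/8}$. So \eqref{virial} and \eqref{tail} give
\[
bV''=2b\norm{\chi j/f}_2^2+8\norm{\nabla(\chi f)}_2^2-8(2-b)\frac{\tau^{-b}}{p+1}\norm{\chi f}_{p+1}^{p+1}+o(b).
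\]
By \eqref{GN}, the second and third terms add up to at least $8\norm{\nabla(\chi f)}_2^2(1-(l_{\chi f}/\tau)^b)$. Divide by $b$ and pass to the limit. The terms containing $X_0$ cancel, and in the sense of distributions
\begin{equation}\label{second}
l_0''\ge-\kappa\,l_0^{-3}\log(l_0/\tau).
\end{equation}

\emph{Step 5: the contradiction.} Let $L(\sigma)=\sigma l_0(1/\sigma)$. Then \eqref{second} reads
\[
L''\ge-G'(L),\qquad G(L)=-\frac\kappa{2L^2}\Bigl(\log L+\frac12\Bigr).
\]
The function $G$ is positive and decreasing on $(0,e^{-1/2})$, and negative on $(e^{-1/2},\infty)$.

By \eqref{first}, $\limsup_{\sigma\to0}L(\sigma)\le\lambda_*$. Fix $L_1\in(\lambda_*,e^{-1/2})$. As long as $L\le L_1$ we have $L''\ge c>0$, so $L$ reaches $L_1$ with positive slope. While $L'>0$, the quantity $\frac12(L')^2+G(L)$ is nondecreasing. Since $G(L)<G(L_1)$ for $L>L_1$, the slope stays positive, and eventually $L'\ge\sqrt{2G(L_1)}>0$. But \eqref{lup} says that $L(\sigma)/\sigma=l_0(1/\sigma)\to0$ as $\sigma\to\infty$. This contradiction proves Theorem \ref{T4}. \qed

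\begin{thebibliography}{99}
\bibitem{BV} V. Banica and L. Vega, \emph{Scattering for 1D cubic NLS and singular vortex dynamics}, J. Eur. Math. Soc. 14 (2012).
\bibitem{Ba} J. E. Barab, \emph{Nonexistence of asymptotically free solutions for a nonlinear Schr\"odinger equation}, J. Math. Phys. 25 (1984).
\bibitem{BC} R. Beals and R. R. Coifman, \emph{Scattering and inverse scattering for first order systems}, Comm. Pure Appl. Math. 37 (1984).
\bibitem{BFGV} J. Bellazzini, L. Forcella, V. Georgiev and N. Visciglia, \emph{Pseudoconformal characterizations of scattering in weighted Sobolev spaces for non-scaling-invariant mass-subcritical NLS}, arXiv:2611.14390.
\bibitem{BJM} M. Borghese, R. Jenkins and K. D. T.-R. McLaughlin, \emph{Long time asymptotic behavior of the focusing nonlinear Schr\"odinger equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
\bibitem{Ca} F. Carlson, \emph{Une in\'egalit\'e}, Ark. Mat. Astr. Fys. 25B (1934).
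\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.
\bibitem{CW} T. Cazenave and F. B. Weissler, \emph{Rapidly decaying solutions of the nonlinear Schr\"odinger equation}, Comm. Math. Phys. 147 (1992).
\bibitem{CP} S. Cuccagna and D. E. Pelinovsky, \emph{The asymptotic stability of solitons in the cubic NLS equation on the line}, Appl. Anal. 93 (2014).
\bibitem{DZ} P. Deift and X. Zhou, \emph{Long-time asymptotics for solutions of the NLS equation with initial data in a weighted Sobolev space}, Comm. Pure Appl. Math. 56 (2003).
\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. 285 (2015).
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian methods in the theory of solitons}, Springer, 1987.
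\bibitem{FP} G. Fibich and G. Papanicolaou, \emph{Self-focusing in the perturbed and unperturbed nonlinear Schr\"odinger equation in critical dimension}, SIAM J. Appl. Math. 60 (1999).
\bibitem{GOV} J. Ginibre, T. Ozawa and G. Velo, \emph{On the existence of the wave operators for a class of nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994).
\bibitem{Gr} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990).
\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math. 120 (1998).
\bibitem{KM} M. Kawamoto and H. Mizutani, \emph{Modified wave operators for the defocusing cubic nonlinear Schr\"odinger equation in one space dimension with large scattering data}, preprint, 2025.
\bibitem{KMMV} R. Killip, S. Masaki, J. Murphy and M. Visan, \emph{Large data mass-subcritical NLS: critical weighted bounds imply scattering}, arXiv:1606.01512.
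\bibitem{KS} M. Klaus and J. K. Shaw, \emph{On the eigenvalues of Zakharov--Shabat systems}, SIAM J. Math. Anal. 34 (2003).
\bibitem{M1} S. Masaki, \emph{On minimal non-scattering solution for focusing mass-subcritical nonlinear Schr\"odinger equation}, arXiv:1301.1742.
\bibitem{M2} S. Masaki, \emph{A sharp scattering condition for focusing mass-subcritical nonlinear Schr\"odinger equation}, Commun. Pure Appl. Anal. 14 (2015).
\bibitem{M3} S. Masaki, \emph{Two minimization problems on non-scattering solutions to mass-subcritical nonlinear Schr\"odinger equation}, arXiv:1605.09234.
\bibitem{NO} K. Nakanishi and T. Ozawa, \emph{Remarks on scattering for nonlinear Schr\"odinger equations}, NoDEA 9 (2002).
\bibitem{Oz} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger equations in one space dimension}, Comm. Math. Phys. 139 (1991).
\bibitem{Ts} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. 30 (1987).
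\bibitem{We1} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983).
\bibitem{We2} M. I. Weinstein, \emph{On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations}, Comm. Partial Differential Equations 11 (1986).
\end{thebibliography}
\end{document}
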